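\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\bA}{\mathbf A}
\newcommand{\bZ}{\mathbf Z}

\begin{document}

\title[A partial simplification of the endoscopic classification]{A partial simplification of the endoscopic classification for quasi-split unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We shorten two of the three stages in the proof of Mok's endoscopic classification. The nontempered local packets are obtained from the tempered ones without Aubert duality and without the nontempered intertwining relation for unitary groups. The global multiplicity formula is obtained from the local theory by a short computation in an ordered ring. The tempered classification and, for the global theorem, the local intertwining relation are quoted. This is therefore not a complete new proof of the classification.
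\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mok \cite{Mok}, following Arthur \cite{A3}, classified the representations of quasi-split unitary groups over local fields and their discrete spectrum over number fields. The proof known today consists of that memoir, the stabilization of the twisted trace formula \cite{MW2,HD}, and the local results of \cite{AGIKMS}. It has three stages: tempered packets, nontempered packets, and the global theorems. We give shorter arguments for the second and third stages, with no restriction on the parameters.

\medskip
\noindent\emph{What is not achieved.} We fall short of a simpler proof of the whole classification. The tempered classification is quoted from \cite{Mok}, together with its formal extension to stable characters of $A$-parameters. For the global theorem we also quote the local intertwining relation. These inputs, stated in section three, carry much of the difficulty. Their known proofs use \cite[\S\S3--8]{Mok} and \cite{AGIKMS}, including special cases of the comparison of trace formulas. They do not use \cite[\S9]{Mok}, so there is no circularity.

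\medskip
\noindent\emph{What is gained.} The local classification \cite[Theorem 2.5.1]{Mok} no longer needs \cite[\S\S8.1, 8.3--8.5]{Mok} or the theorem of \cite{AGIKMS} on co-tempered packets. The passage from the local theory to the global theorems changes in four ways.
\begin{enumerate}
\item The theorems on local parity and root numbers are proved at the outset, without a trace formula.
\item Stable characters are regarded as elements of an ordered integral domain. This replaces compatible families and the theorem on vanishing of coefficients \cite[Proposition 3.5.1]{A3}.
\item Two binomial series replace the constants $\sigma(S)$, the identity $i(S)=e(S)$ and the general bookkeeping of the standard model. The two sign lemmas become one quadratic sign.
\item The last step uses only that a certain intertwining operator is an involution. Its sign is not needed, and neither is \cite[Proposition 9.2.1]{Mok} with the appendix that proves it.
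\end{enumerate}

Section two states the results and credits earlier work. Section three lists the local inputs. Section four introduces the ordered ring, and section five carries out the comparison. Sections six and seven prove the local and the global theorem.

\section*{Notation}

$E/F$ is a quadratic extension of local or global fields of characteristic zero, and $U(N)$ is the quasi-split unitary group. The conjugate dual of $\sigma$ is $\sigma^*$. The irreducible $n$-dimensional representation of $\mathrm{SL}_2$ is $[n]$. Direct sums of parameters are written additively, and $\rtimes$ is normalized parabolic induction. Transfer factors and twisted characters have the Whittaker normalization.

\section{Statement of the main theorems}

\subsection{Parameters}

For $\kappa=\pm$ fix a conjugate self-dual character $\chi_\kappa$ of sign $\kappa$. For $\eta=\pm$ let $G^\eta_N$ be $U(N)$ with the base change embedding defined by $\chi_\kappa$, where $\kappa=(-1)^{N-1}\eta$. Parameters of $G^\eta_N$ and of its Levi subgroups are named by their images under this embedding. We usually omit $N$.

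Let $F$ be local. An irreducible conjugate self-dual parameter has parity $+$ if it is conjugate orthogonal and $-$ if it is conjugate symplectic. A general conjugate self-dual parameter \emph{has parity $\eta$} if its irreducible summands of parity $-\eta$ have even multiplicity. These are the parameters of $G^\eta$ \cite[Theorem 8.1]{GGP}. A parameter has both parities exactly when it is of the form $\sigma+\sigma^*$.

Let $F$ be global, and let $\mu$ be a conjugate self-dual cuspidal representation of $\GL_m(\bA_E)$. By \cite{JS,Sha}, exactly one of the functions $L(s,\mu,\As^\pm)$ has a pole at $s=1$. We define $\eta(\mu)$ to be the corresponding sign. A \emph{simple parameter} is a symbol $\psi_i=\mu_i\boxtimes[n_i]$, identified with a discrete automorphic representation \cite{MW1}. Its parity is $\eta_i=\eta(\mu_i)(-1)^{n_i-1}$. Let $\cP$ be the monoid of finite sums $\psi=\sum l_i\psi_i$ of simple parameters. We say that $\psi$ has parity $\eta$ if $l_i$ is even whenever $\eta_i\ne\eta$. It is \emph{discrete of parity $\eta$} if moreover all $l_i\le1$.

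In both settings, let $\psi$ have parity $\eta$. Let $\psi_1,\dots,\psi_r$ be its distinct simple summands of parity $\eta$, with multiplicities $l_i$ and $\mathrm{SL}_2$-factors $[n_i]$. Put
\[
A_\psi=(\bZ/2)^r,\qquad \cS_\psi=A_\psi/\langle(l_i)\rangle,\qquad s_\psi=(l_i(n_i-1))_i .
\]
For global simple parameters put
\begin{equation}\label{eps}
\epsilon_{ij}=\begin{cases}\epsilon(\frac12,\mu_i\times\mu_j^\vee)^{\min(n_i,n_j)}&n_i+n_j\text{ odd},\\ 1&n_i+n_j\text{ even},\end{cases}
\qquad \epsilon_\psi(x)=\prod_{i,j}\epsilon_{ij}^{x_il_j}.
\end{equation}
For discrete $\psi$ this is Arthur's sign character. Indeed the symplectic constituents of the adjoint representation come from the pairs with $n_i+n_j$ odd, once for each of the $\min(n_i,n_j)$ summands of $[n_i]\otimes[n_j]$.

\subsection{Statement of main results}

The inputs (T), (S), (G) and (I) are stated in section three. The first theorem uses none of them.

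\begin{theorem}\label{signs}
Let $\mu,\mu'$ be conjugate self-dual cuspidal representations.

(a) At every nonsplit place, the parameter of $\mu_v$ has parity $\eta(\mu)$.

(b) If $\eta(\mu)=\eta(\mu')$, then $\epsilon(\frac12,\mu\times\mu'^\vee)=1$.
\end{theorem}

\begin{theorem}\label{local}
Grant {\rm(T)}, {\rm(S)} and {\rm(G)}. For every bounded local $A$-parameter $\psi$ of $U(N)$ there is a finite multiset $\Pi_\psi$ of irreducible unitary representations, with characters $\langle\cdot,\pi\rangle$ of $\cS_\psi$, such that the endoscopic transfers \eqref{theta} satisfy
\[
\Theta(\psi,x)=\sum_{\pi\in\Pi_\psi}\langle x,\pi\rangle\,\pi\qquad(x\in\cS_\psi).
\]
In the unramified situation, $\langle\cdot,\pi\rangle=1$ for spherical $\pi$.
\end{theorem}

As in \cite{Mok}, packets of unbounded parameters are defined by full parabolic induction, and global packets are restricted tensor products. The formula below is read in the Grothendieck group.

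\begin{theorem}\label{global}
Grant also {\rm(I)}, and let $F$ be global.

(a) For each $\eta$,
\[
L^2_\disc\big(U(N)(F)\backslash U(N)(\bA_F)\big)=\bigoplus_\psi\ \bigoplus_{\pi\in\Pi_\psi,\ \langle\cdot,\pi\rangle=\epsilon_\psi}\pi,
\]
where $\psi$ runs over the discrete parameters of dimension $N$ and parity $\eta$.

(b) A conjugate self-dual cuspidal representation $\mu$ of $\GL_N(\bA_E)$ is the weak transfer of a discrete automorphic representation of exactly one elliptic twisted endoscopic datum, namely $G_N^{\eta(\mu)}$.
\end{theorem}

Theorems \ref{signs} and \ref{global} together give \cite[Theorems 2.4.2, 2.4.10, 2.5.2 and 2.5.4]{Mok}. The proof also gives a stable multiplicity formula with explicit coefficients; see \eqref{Hbar}.

\subsection{Review of earlier results}

The strategy of comparing the two trace formulas is Arthur's. So is the use in section seven of the larger parameters $\psi+\psi_1$, $2\psi$ and $3\psi$ \cite[\S\S5.3, 8.2]{A3}, which Mok adapted to unitary groups. The use of largest Langlands exponents in Lemmas \ref{base} and \ref{order} comes from \cite[Propositions 7.4.1 and 3.5.1]{A3}. For discrete parameters, the computation of \S5.3 is familiar; see \cite{Ta}.

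The closest precedent for section six is M\oe glin--Renard \cite[\S\S2.3, 3.2]{MR}. To prove positivity for tempered packets of inner forms, they globalize the summands of a local parameter to distinct cuspidal representations and separate characters at real places. They take the quasi-split classification as known. We use the same device for nontempered parameters, before that classification is available.

Theorem \ref{signs} merely assembles known results on Flicker--Rallis periods and local root numbers. We know of no earlier source for the ordered ring, the closed form \eqref{Hbar}, or the final inequality of \S7.2.

\section{Local character identities and the intertwining relation}

Here $F$ is local. We allow $E=F\times F$. In that case parity conditions are empty, component groups are trivial, and transfer is parabolic induction.

\subsection{Character identities}

Write an $L$-parameter as $\phi=\sum\phi_j|\cdot|^{t_j}$ with $\phi_j$ bounded and $t_j$ real. Its \emph{height} is $h(\phi)=\sum t_j^2\dim\phi_j$. Its \emph{infinitesimal parameter} $\lambda(\phi)$ is the cuspidal support, or the infinitesimal character, of the corresponding representation of $\GL_N(E)$. Both are additive, and $\lambda$ has finite fibres.

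We write $A*B$ for the endoscopic transfer of a stable character $A\otimes B$ from $G^\eta_a\times G^\eta_b$ to $G^\eta_{a+b}$. This product is commutative and commutes with parabolic induction. The first input is the tempered classification, extended by the Langlands classification.

\medskip
\noindent\textbf{(T)} \emph{The following hold, independently of the choice of embedding.}
\begin{enumerate}
\item[(i)] \emph{The irreducible representations of $G^\eta$ are labelled injectively by pairs $(\phi,\chi)$, with $\phi$ of parity $\eta$ and $\chi\in\widehat\cS_\phi$, compatibly with the Langlands classification. The pair $(\phi,1)$ always occurs, and it is a discrete series if $\phi$ is irreducible. Let $\Std(\phi,\chi)$ be the standard module, or $0$ if the pair does not occur.}
\item[(ii)] \emph{A locally finite combination of characters is stable if and only if it is a combination of the sums $S_\phi=\sum_\chi\Std(\phi,\chi)$.}
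\item[(iii)] \emph{We have $S_{\phi'}*S_{\phi''}=\sum_\chi\chi(x)\Std(\phi'+\phi'',\chi)$, where $x$ acts by $1$ on $\phi'$ and $-1$ on $\phi''$. The twisted transfer of $S_{\phi^+}\otimes S_{\phi^-}$ from $G^+\times G^-$ is the twisted standard character of $\phi^++\phi^-$.}
\item[(iv)] \emph{Every subquotient of $\tau\rtimes\pi$ has infinitesimal parameter $\lambda(\tau)+\lambda(\tau^*)+\lambda(\pi)$.}
\end{enumerate}
For (i)--(iii) see \cite[\S7]{Mok}, with \cite{A1,She}. Part (iv) is clear for archimedean $F$; otherwise see \cite{Moe} and \cite[\S2]{BHN}.

We allow $A$-parameters twisted by real exponents in $(-\frac12,\frac12)$, which covers all localizations of global ones. For such a conjugate self-dual $\psi$, let $X_\psi$ be the twisted character of the irreducible representation of $\GL_N(E)$ with $L$-parameter $\phi_\psi$. The next input is deduced from (T) by a local argument on general linear groups \cite[\S2.2]{A3}, \cite[Proposition 8.2.1]{Mok}.

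\medskip
\noindent\textbf{(S)} \emph{If $\psi$ has parity $\eta$, then $X_\psi$ is the twisted transfer of a unique stable character $S_\psi$ of $G^\eta$, independent of the embedding. The twisted transfer of $S_{\psi^+}\otimes S_{\psi^-}$ is $X_{\psi^++\psi^-}$, and $S_{\psi+\sigma+\sigma^*}=\sigma\rtimes S_\psi$.}

\medskip
Given $x\in\cS_\psi$, choose a decomposition $\psi=\psi'+\psi''$ into parameters of parity $\eta$ such that $-1$ on $\psi''$ represents $x+s_\psi$. Put
\begin{equation}\label{theta}
\Theta(\psi,x)=S_{\psi'}*S_{\psi''}.
\end{equation}
Two choices differ by interchanging the parts and by moving summands $\sigma+\sigma^*$, so this is well defined.

The height is a fixed multiple of the squared norm of the Langlands exponent. Hence every constituent of a standard module, other than its Langlands quotient, has strictly smaller height \cite[IV.4.13, XI.2.13]{BW}. By inversion, an irreducible character is its standard character plus standard characters of smaller height. The same holds for twisted characters, so
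\begin{equation}\label{top}
S_\psi=S_{\phi_\psi}+\text{terms $S_\phi$ of smaller height}.
\end{equation}

\begin{lemma}\label{base}
The irreducible representation $(\phi_\psi,1)$ has coefficient $1$ in $\Theta(\psi,x)$ for every $x$.
\end{lemma}
\begin{proof}
By \eqref{top} and (T)(iii), $\Theta(\psi,x)$ is $\sum_\chi\chi(x+s_\psi)\Std(\phi_\psi,\chi)$ plus standard modules of smaller height. Of all these modules, only $\Std(\phi_\psi,1)$ contains the given representation, and it contains it once.
\end{proof}

\subsection{Intertwining operators}

Let $\cN(w)$ denote Arthur's normalized self-intertwining operator \cite[\S\S3.3--3.5]{Mok}. In the unramified situation it fixes the spherical vector. The next input concerns general linear groups only. It is the second main theorem of \cite{AGIKMS}.

\medskip
\noindent\textbf{(G)} \emph{Let $\psi_1,\dots,\psi_l$ be conjugate self-dual, and let $w$ be a twisted Weyl element fixing $\psi_1\otimes\dots\otimes\psi_l$. The twisted character of the induced representation defined by $\cN(w)$ is $X_{\psi_1+\dots+\psi_l}$.}

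\medskip
Now let $\psi=\psi_0+\sum2k_i\psi_i$, where $\psi_0$ has parity $\eta$ and each $\psi_i$, possibly reducible, has a parity $\eta_i$. Put $\cI(\pi_0)=(\bigotimes\psi_i^{\otimes k_i})\rtimes\pi_0$. Let $B_k$ be the group of signed permutations of $k$ letters. For $w=(w_i)\in\prod B_{k_i}$, let $c_i$ be the number of negative cycles of $w_i$. Let $c(w)\in\cS_\psi$ be the class acting by $-1$ on $c_i$ copies of $\psi_i$ for each $i$ with $\eta_i=\eta$. The local intertwining relation, \cite[Theorem 3.4.3]{Mok} as completed in \cite{AGIKMS}, reads as follows.

\medskip
\noindent\textbf{(I)} \emph{For $y\in A_{\psi_0}$,}
\[
\sum_{\pi_0\in\Pi_{\psi_0}}\langle y,\pi_0\rangle\tr\big(\cN(w)\cI(\pi_0)\big)=\Theta(\psi,y+c(w)).
\]

\subsection{Real groups}

Let $E/F=\mathbf C/\mathbf R$. Call $\psi=\sum_j(z/\bar z)^{a_j}\boxtimes[n_j]$ \emph{regular of parity $\eta$} if each summand has parity $\eta$ and the infinitesimal character has distinct entries. Adams and Johnson \cite{AJ} attach to such a $\psi$ pairwise inequivalent irreducible representations $\pi_p$. They are indexed by the tuples $p=(p_j)$ with $0\le p_j\le n_j$ and $\sum p_j=\lfloor N/2\rfloor$, and are cohomologically induced from $\prod U(p_j,n_j-p_j)$.

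Put $\gamma(p)=\sum p_j(n_j-p_j)$. The sum $\sum(-1)^{\gamma(p)}\pi_p$ is stable. The transfer of the analogous sum from the endoscopic group attached to $x$ is proportional to $\sum(-1)^{\gamma(p)+x\cdot p}\pi_p$ \cite{AJ}. The twisted transfer of the stable sum is proportional to $X_\psi$ \cite{Jo}; see also \cite{AMR}.

Since $\gamma(p)\equiv s_\psi\cdot p\pmod2$, it follows that $\Theta(\psi,x)$ is proportional to $\sum(-1)^{x\cdot p}\pi_p$. Lemma \ref{base} determines the constant: $(\phi_\psi,1)$ is some $\pi_{p^0}$, and
\begin{equation}\label{AJ}
\Theta(\psi,x)=\sum_p(-1)^{x\cdot(p-p^0)}\pi_p .
\end{equation}

We also use the theorem of Salamanca-Riba \cite{Sa}. Suppose the infinitesimal character of an irreducible unitary representation of $U(p,q)$ has real entries whose pairwise distances are at least $1$. Then the representation is an $A_{\mathfrak q}(\lambda)$. In particular it has the infinitesimal character of a finite-dimensional representation.

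\section{Trace formulas and their stabilization}

Now $F$ is global. Fix a large finite set $V$ of places, containing the archimedean ones, outside which all data are unramified. Test functions are spherical outside $V$. Only representations and parameters unramified outside $V$ are considered.

\subsection{An ordered ring}

A \emph{monomial} is a family $m=(\phi_v)_v$ of conjugate self-dual local $L$-parameters of a common dimension, unramified outside $V$. Monomials form a monoid under direct sum. Let $\cR$ be its monoid algebra over $\mathbf C$. The \emph{degree} of $m$ is $(\lambda(\phi_v))_v$, and its height is $\sum_{v\in V}h(\phi_v)$. Each degree contains finitely many monomials.

Counting irreducible summands embeds the monoid in a torsion-free abelian group, and such a group admits a translation invariant total order. Fix one. Order monomials first by height and then by this order. For $A\in\cR$ write $A\succ0$ if its largest monomial has a positive real coefficient, and $A\succeq0$ if $A\succ0$ or $A=0$. Then $\cR$ is a domain, and sums and products of positive elements are positive.

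Let $\cR^\eta$ be the span of the monomials having parity $\eta$ at every place. We identify such a monomial with the character $\bigotimes_{v\in V}S_{\phi_v}$ of $G^\eta(F_V)$, tensored with the Hecke eigenvalues $(\phi_v)_{v\notin V}$. By (T)(ii), $\cR^\eta$ is then the space of stable virtual characters of the groups $G^\eta_N$.

In the same way, twisted standard characters identify $\cR$ with the space of twisted virtual characters. By (T)(iii) and the fundamental lemma \cite{LMW}, \emph{twisted transfer from $G^+\times G^-$ is multiplication in $\cR$}. Each $\psi\in\cP$ gives a homogeneous element $X_\psi\in\cR$. Its degree is additive in $\psi$ and determines $\psi$ \cite{JS}. We call this degree simply $\psi$.

A virtual character is \emph{effective} if its coefficients on irreducible characters are nonnegative real numbers.

\begin{lemma}\label{order}
(a) A nonzero stable effective character is $\succ0$. Also $X_\psi\succ0$.

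(b) If $A\in\cR^\eta$ and $D\in\cR^+\cap\cR^-$, then $A*D$ is stable and equals $AD$.

(c) If $A\in\cR^\eta$ and $\psi\in\cP$, then $\psi\rtimes A=X_{2\psi}A$.
\end{lemma}
\begin{proof}
(a) Let $h_0$ be the largest height of a constituent. Expand the character in standard modules. No term has height above $h_0$, and the terms of height $h_0$ keep the positive coefficients of their Langlands quotients. By stability, the coefficient of $S_\phi$ equals that of any $\Std(\phi,\chi)$ in it. So every monomial of height $h_0$ that occurs has a positive coefficient. The second assertion is the twisted form of \eqref{top}.

(b) At a nonsplit place, a monomial of $D$ has the form $\sigma+\sigma^*$. The element acting on it by $-1$ lies in a torus of the centralizer. Thus $\chi(x)=1$ in (T)(iii).

(c) For a standard module $\sigma$ of a general linear group, $\sigma\rtimes S_\phi=S_{\sigma+\sigma^*+\phi}$. By linearity $\psi\rtimes A=(\psi\rtimes1)A$, and $\psi\rtimes1=X_{2\psi}$ by (S).
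\end{proof}

\subsection{Stabilization}

The discrete part of the trace formula is
\begin{equation}\label{disc}
\sum_{\{M\}}|W(M)|^{-1}\sum_{w\in W(M)_{\rm reg}}|\det(w-1)_{\mathfrak a_M}|^{-1}\tr\big(M(w)\,\cI_P\big),
\end{equation}
where $\cI_P$ is induced from the discrete spectrum of $M$. Summing formally over $N\ge0$, call it $I^\eta$ for $G^\eta$ and $Z$ for the twisted general linear group. Let $R^\eta$ be the character of the discrete spectrum of $G^\eta$. Let $H^\eta$ be $1$ for $N=0$, and one half of the stable form $S_\disc$ of $G^\eta_N$ for $N>0$.

The elliptic twisted endoscopic data are the groups $G^+_a\times G^-_b$. Their coefficient is $\frac12$ if $ab=0$ and $\frac14$ otherwise. The elliptic data of $U(N)$ are indexed by unordered pairs $\{a,b\}$. Their coefficient is $1$ if $ab=0$, $\frac14$ if $a=b$, and $\frac12$ otherwise. So the stabilizations \cite{A2,MW2,HD} say exactly that
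\begin{equation}\label{stab}
Z=H^+H^-,\qquad I^\eta=H^\eta*H^\eta .
\end{equation}

For a fixed archimedean infinitesimal character and a fixed Hecke type, these forms are finite combinations of characters \cite[\S\S3.1, 3.3]{A3}. Transfer adds degrees, by (T). Linear independence of characters therefore gives \eqref{stab} in each degree separately.

Only finitely many representations of $G^\eta(F_V)$ have given infinitesimal parameters in $V$. By Harish-Chandra's finiteness theorem, each homogeneous component is thus a finite sum, and finitely many terms contribute to each degree of a product. Subscripts denote homogeneous components.

\subsection{Preliminary comparison}

Consider the terms of \eqref{disc} for $G^\eta$. A signed permutation is regular exactly when all its cycles are negative. If it fixes a discrete representation of $M$, every general linear factor of that representation is conjugate self-dual. Hence a term of degree $\gamma$ with $M$ proper is built from $R^\eta_{\gamma_0}$, where
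\begin{equation}\label{levi}
\gamma=\gamma_0+2\psi',\qquad 0\ne\psi'\in\cP .
\end{equation}
A twisted Weyl element acts on $\mathfrak a_M$ as minus a permutation. It is regular exactly when all cycles have odd length, and again the factors must be conjugate self-dual. So $Z$ is supported in the degrees of $\cP$. In both cases $|\det(w-1)|=2^c$, where $c$ is the number of cycles.

\begin{proposition}\label{weak}
$R^\pm$ and $H^\pm$ are supported in the degrees of $\cP$.
\end{proposition}
\begin{proof}
Let $\gamma\notin\cP$, and use induction on its dimension. In any decomposition of $\gamma$, one part lies outside $\cP$. So \eqref{stab} and \eqref{levi} reduce to $H^+_\gamma+H^-_\gamma=0$ and $R^\eta_\gamma=2H^\eta_\gamma$. The stable effective characters $R^\pm_\gamma$ have sum zero, and vanish by Lemma \ref{order}(a).
\end{proof}

\section{The standard model}

\subsection{Signs}

\begin{proof}[Proof of Theorem \ref{signs}]
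(a) Twisting by $\chi_-$ changes both $\eta(\mu)$ and the local parities, so assume $\eta(\mu)=+$. A pole of $L(s,\mu,\As^+)$ at $s=1$ implies that $\mu$ has a nonzero period over $\GL_m(\bA_F)$ \cite{Fl,FZ}. Thus each $\mu_v$ is generic and has a nonzero $\GL_m(F_v)$-invariant linear form.

At a finite place, such a representation is induced from pairs $\delta,\delta^*$ and from distinguished discrete series \cite{Ma}. The Asai factor of a distinguished discrete series has a pole at $0$ \cite{AKT}, and equals the Artin factor \cite{He,Ma}. Its parameter therefore has parity $+$. At a real place the parameter is a sum of pairs $\chi+\chi^*$ and of conjugate self-dual characters with $\chi(-1)=1$ \cite{Ke}. In both cases $\mu_v$ has parity $+$.

(b) Use an additive character of $\bA_E/E$ trivial on $\bA_F$. The two local root numbers above a split place are inverse to each other. At a nonsplit place $\mu_v\otimes\mu_v'^\vee$ is conjugate orthogonal by (a). Its root number is then $1$ \cite[Proposition 5.2]{GGP}.
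\end{proof}

By (a), a global parameter of parity $\eta$ has that parity everywhere, so the global characters $\Theta(\psi,x)$ are defined. By (b),
\begin{equation}\label{cross}
\epsilon_{ij}=1\quad\text{if }\eta_i\ne\eta_j .
\end{equation}
Put $e_{ij}=\epsilon_{ij}$ for $i\ne j$, and $e_{ii}=-1$.

The global operator in \eqref{disc} factors as $M(w)=r(w)\bigotimes_v\cN_v(w)$ \cite[\S4.2]{A3}. Here $r(w)$ is a product over the positive roots made negative by $w$. Each root contributes the value at $s=0$ of $L(s)\epsilon(s)^{-1}L(1+s)^{-1}$, for the completed $L$-function attached to it. The functions that occur are $L(s,\psi_i\times\psi_j^\vee)$ and, on $G^\eta$, $L(s,\psi_i,\As^{-\eta})$.

\begin{lemma}\label{factor}
These two functions contribute $e_{ij}$ and $\eta\eta_i$ respectively.
\end{lemma}
\begin{proof}
Each function equals its dual, because dualizing amounts to Galois conjugation. By the functional equation, its contribution is
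\[
\lim_{s\to0}L(1-s)/L(1+s)=(-1)^{\ord_{s=1}L}.
\]
Decompose $L$ into pieces $\prod_{|j|\le(k-1)/2}L_0(s+j)$ according to the summands $[k]$, with $L_0$ attached to cuspidal data. Only the arguments $0,\frac12,1$ of $L_0$ can affect the order at $s=1$. For even $k$ the sign is the root number of $L_0$. For odd $k\ge3$ the points $0$ and $1$ contribute equally, and the sign is $+1$. For $k=1$ it is $-1$ exactly when $L_0$ has a pole at $1$.

Applied to $[n_i]\otimes[n_j]$, this gives $e_{ij}$. For the second function use
\[
\As^{-\eta}(\mu\boxtimes[n])=\As^{-\eta}(\mu)\boxtimes\mathrm{Sym}^2[n]+\As^{\eta}(\mu)\boxtimes\wedge^2[n].
\]
Only odd $k$ occur. The summand $[1]$ lies in the first term if $n$ is odd and in the second if $n$ is even. So the sign is $-1$ exactly when $\eta_i=-\eta$.
\end{proof}

For $\psi=\sum l_i\psi_i$ put $k_i=\lfloor l_i/2\rfloor$ and $|k|=\sum k_i$, and define
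\[
q(\psi)=\prod_ie_{ii}^{l_i(l_i-1)/2}\prod_{i<j}e_{ij}^{l_il_j}.
\]
Directly from the definition,
\begin{equation}\label{quad}
q(\psi')q(\psi'')=q(\psi'+\psi'')\prod_{i,j}e_{ij}^{l'_il''_j}.
\end{equation}
If $\psi$ has parity $\eta$, then $q(\psi)=(-1)^{|k|}\epsilon_\psi(s_\psi)$, because $\epsilon_{ij}=1$ unless $n_i+n_j$ is odd.

\subsection{Stable multiplicity formula}

Define power series $a^\pm(t)=\sum a^\pm_lt^l$ by
\begin{align*}
a^+(t)&=(1+t)^{3/8}(1-t)^{-1/8}=1+\tfrac12t+\tfrac18t^3+\cdots,\\
a^-(t)&=(1-t^2)^{-1/8}=1+\tfrac18t^2+\cdots .
\end{align*}
The predicted value of $H^\eta_\psi$ is
\begin{equation}\label{Hbar}
\bar H^\eta_\psi=q(\psi)\prod_ia^{\eta\eta_i}_{l_i}\cdot X_\psi .
\end{equation}
It vanishes unless $\psi$ has parity $\eta$, so it lies in $\cR^\eta$. The predicted value of $R^\eta_\psi$ is
\[
\bar R^\eta_\psi=|A_\psi|^{-1}\sum_{x\in A_\psi}\epsilon_\psi(x)\Theta(\psi,x)
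\]
if $\psi$ is discrete of parity $\eta$, and $\bar R^\eta_\psi=0$ otherwise. We first check that the predictions are consistent with \eqref{stab}.

\begin{proposition}\label{twisted}
$Z=\bar H^+\bar H^-$.
\end{proposition}
\begin{proof}
The terms of $Z_\psi$ are indexed by the permutations $\sigma\in\prod\mathfrak S_{l_i}$ with only odd cycles, and have weight $2^{-c}/\prod l_i!$. The element $-\sigma$ makes negative exactly the positive roots not inverted by $\sigma$. By Lemma \ref{factor}, $r(w)=q(\psi)\,\mathrm{sgn}(\sigma)=q(\psi)$. By (G) and the cycle index formula,
\[
Z_\psi=q(\psi)\prod_iz_{l_i}\cdot X_\psi,\qquad
\sum_lz_lt^l=\exp\sum_{m\text{ odd}}\frac{t^m}{2m}=\Big(\frac{1+t}{1-t}\Big)^{1/4}.
\]
Now let $\psi=\psi'+\psi''$ with $\psi'$ of parity $+$ and $\psi''$ of parity $-$. Then $X_{\psi'}X_{\psi''}=X_\psi$ by (S), and $q(\psi')q(\psi'')=q(\psi)$ by \eqref{cross} and \eqref{quad}. It remains to note that $a^+(t)a^-(t)=\sum z_lt^l$.
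\end{proof}

\subsection{The spectral and endoscopic expansions}

\begin{proposition}\label{model}
Suppose that $R^\eta_{\psi_0}=\bar R^\eta_{\psi_0}$ whenever $\psi=\psi_0+2\psi'$ with $\psi'\neq0$. Then
\[
I^\eta_\psi-R^\eta_\psi=(\bar H^\eta*\bar H^\eta)_\psi-\bar R^\eta_\psi .
\]
The input {\rm(I)} is not used if $\psi$ is multiplicity free.
\end{proposition}
\begin{proof}
Both sides vanish unless $\psi$ has parity $\eta$, which we assume. Write $(1-t^2)^{-1/4}=\sum\alpha_kt^{2k}$ and $(1-t^2)^{1/4}=\sum\beta_kt^{2k}$. For $x\in A_\psi$ put
\[
b_i(x)=\begin{cases}
\alpha_{k_i}&\eta_i\ne\eta,\\
\frac12\alpha_{k_i}&\eta_i=\eta,\ l_i\text{ odd},\\
\frac12\big(\beta_{k_i}+(-1)^{x_i}\alpha_{k_i}\big)&\eta_i=\eta,\ l_i\text{ even}.
\end{cases}
\]
We compare both expansions with
\begin{equation}\label{common}
(-1)^{|k|}\sum_{x\in A_\psi}\epsilon_\psi(x)\Theta(\psi,x)\prod_ib_i(x).
\end{equation}

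\emph{The endoscopic expansion.} Let $\psi=\psi'+\psi''$ with both parts of parity $\eta$. Let $\delta\in A_\psi$ be $(l_i''\bmod2)$, and put $x=\delta+s_\psi$. Then $S_{\psi'}*S_{\psi''}=\Theta(\psi,x)$. Since $(\epsilon_{ij})$ is symmetric with trivial diagonal, \eqref{quad} gives
\[
q(\psi')q(\psi'')=(-1)^{|k|}\epsilon_\psi(x)\prod_i(-1)^{(l_i-1)\delta_i}.
\]
Sum over the decompositions with given $\delta$. An index with $\eta_i\ne\eta$ contributes the coefficient of $t^{l_i}$ in $a^-(t)^2$. Any other index contributes that coefficient in
\[
\tfrac12(-1)^{(l_i-1)\delta_i}\,a^+(t)\big(a^+(t)+(-1)^{\delta_i}a^+(-t)\big).
\]
We have
\begin{gather*}
a^-(t)^2=(1-t^2)^{-1/4},\qquad a^+(t)^2=(1+t)(1-t^2)^{-1/4},\\
a^+(t)a^+(-t)=(1-t^2)^{1/4},
\end{gather*}
and $\delta_i=x_i$ for even $l_i$. So each index contributes $b_i(x)$, and $(\bar H^\eta*\bar H^\eta)_\psi$ equals \eqref{common}. If $\psi$ is multiplicity free, this is $\bar R^\eta_\psi$, while $I^\eta_\psi=R^\eta_\psi$ by \eqref{levi}. That case is proved.

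\emph{The spectral expansion.} Otherwise $\bar R^\eta_\psi=0$. By hypothesis, the only $\psi_0$ contributing to $I^\eta_\psi-R^\eta_\psi$ is $\sum_{l_i\text{ odd}}\psi_i$. Inserting $\bar R^\eta_{\psi_0}$ in \eqref{disc} and applying (I), we get
\[
I^\eta_\psi-R^\eta_\psi=\frac1{|A_{\psi_0}|}\sum_{y\in A_{\psi_0}}\sum_w\ \prod_i\frac{2^{-c_i}}{|B_{k_i}|}\cdot\epsilon_{\psi_0}(y)\,r(w)\,\Theta(\psi,y+c(w)),
\]
where $w\in\prod B_{k_i}$ has only negative cycles.

The signs in Lemma \ref{factor} are invariant under $\prod B_{k_i}$, so $r$ is a character of this group. On an adjacent transposition in $B_{k_i}$ it equals $e_{ii}=-1$. For a sign change in $B_{k_i}$, the inverted roots involving another general linear factor come in pairs with equal signs. What remains is $\eta\eta_i\prod_{l_j\text{ odd}}e_{ij}$.

The permutation underlying $w_i$ has sign $(-1)^{k_i-c_i}$, and the number of sign changes in $w_i$ is congruent to $c_i$ modulo $2$. Using \eqref{cross}, we find
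\[
\epsilon_{\psi_0}(y)\,r(w)=(-1)^{|k|}\epsilon_\psi(y+c(w))\prod_{\eta_i=\eta}(-1)^{(l_i-1)c_i}.
\]
The cycle index formula for signed permutations is
\[
\sum_k\frac{t^{2k}}{|B_k|}\sum_{w\in B_k\text{ regular}}\Big(\frac\zeta2\Big)^{\#\text{cycles}}=\exp\sum_{m\ge1}\frac{\zeta t^{2m}}{4m}=(1-t^2)^{-\zeta/4}.
\]
Fix $x=y+c(w)$ and use this with $\zeta=\pm1$. If $\eta_i\ne\eta$, then $c_i$ is unrestricted and we get $\alpha_{k_i}$. If $l_i$ is odd, then $c_i$ is unrestricted and determines $y_i$, and we get $\frac12\alpha_{k_i}$. In the remaining case $c_i\equiv x_i$ and there is a factor $(-1)^{c_i}$, which gives $\frac12(\beta_{k_i}+(-1)^{x_i}\alpha_{k_i})$. The total is \eqref{common}.
\end{proof}

\subsection{The comparison}

Put $d^\eta=H^\eta-\bar H^\eta$. By \eqref{stab} and Proposition \ref{twisted},
\begin{equation}\label{B}
\bar H^+d^-+d^+\bar H^-+d^+d^-=0 .
\end{equation}
Whenever Proposition \ref{model} applies to $\psi$, we also have
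\begin{equation}\label{A}
R^\eta_\psi-\bar R^\eta_\psi=(2\bar H^\eta*d^\eta+d^\eta*d^\eta)_\psi .
\end{equation}
Call $\psi$ \emph{settled} if $d^\pm_\psi=0$ and $R^\pm_\psi=\bar R^\pm_\psi$. The parameter $0$ is settled.

\begin{proposition}\label{step}
Let $\psi\ne0$, and suppose that every proper summand of $\psi$ is settled.

(a) If $\psi$ is not discrete of either parity, it is settled.

(b) Let $\psi$ be discrete of parity $\eta$, and put $D=R^{-\eta}_\psi$. Then $D\in\cR^+\cap\cR^-$ and
\[
D\succeq0,\qquad d^{-\eta}_\psi=-d^\eta_\psi=\tfrac12D,\qquad R^\eta_\psi=\bar R^\eta_\psi-D .
\]
In particular $\psi$ is settled if $D=0$. This part does not use {\rm(I)}.
\end{proposition}
\begin{proof}
Equations \eqref{B} and \eqref{A} reduce to $d^+_\psi+d^-_\psi=0$ and $R^\pm_\psi-\bar R^\pm_\psi=2d^\pm_\psi$. In case (a), the characters $R^\pm_\psi$ are therefore stable and effective with sum zero, so they vanish. In case (b), $\bar R^{-\eta}_\psi=0$, so $D=2d^{-\eta}_\psi=-2d^\eta_\psi$. Apply Lemma \ref{order}(a).
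\end{proof}

\section{Nontempered representations}

The input (I) is not used in this section.

\subsection{Parameters regular at a real place}

\begin{proposition}\label{regular}
Let $\psi$ be discrete of parity $\eta$, and regular of parity $\eta$ at some nonsplit real place $v$. Then $\psi$ is settled.
\end{proposition}
\begin{proof}
The hypothesis passes to summands. By induction and Proposition \ref{step}(b), it suffices to show $R^{-\eta}_\psi=0$. A constituent would give a unitary representation of $G^{-\eta}(F_v)$ whose infinitesimal character has real entries differing by nonzero integers. These entries lie in the coset of $\bZ$ in $\frac12\bZ$ that belongs to finite-dimensional representations of $G^\eta$. For $G^{-\eta}$ the finite-dimensional representations belong to the other coset. This contradicts Salamanca-Riba's theorem.
\end{proof}

\subsection{Construction of global parameters}

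We use the standard globalization of discrete series \cite{Shi}, \cite[\S4.2]{KMSW}. Over a CM extension, any discrete series of $U(m)$ at a nonsplit finite place occurs in a discrete automorphic representation whose real components are discrete series, with infinitesimal characters as far from the walls as we wish.

\begin{lemma}\label{glob}
Let $E/F$ be local, and let $\psi=\sum_{i=1}^r\rho_i\boxtimes[n_i]$ be a sum of irreducible parameters of parity $\eta$, with repetitions allowed. There are a CM extension $\dot E/\dot F$ with completion $E/F$ at a place $u$, real places $v_1,\dots,v_r\ne u$, and a discrete parameter $\dot\psi=\sum\mu_i\boxtimes[n_i]$ of parity $\eta$, such that $\mu_{i,u}=\rho_i$ and $\dot\psi$ is regular at each $v_k$.
\end{lemma}
\begin{proof}
The fields exist by weak approximation and Krasner's lemma. The compact group $U(1)(F)\times\prod_kU(1)(\dot F_{v_k})$ embeds in the adelic quotient of $U(1)$. So a conjugate self-dual Hecke character of a given parity can be prescribed at these places, subject only to having that parity. This deals with $\dim\rho_i=1$, and in particular with archimedean $F$.

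Otherwise globalize the discrete series $(\rho_i,1)$, with gaps greater than $\max n_j$ at the real places. By Proposition \ref{weak}, the resulting representation has degree some $\psi'\in\cP$. The gaps exclude any factor $[n]$ with $n>1$. Hence $\psi'$ is a sum of unitary cuspidal representations, and its local exponents lie in $(-\frac12,\frac12)$ \cite{JS}.

At $u$ the exponents of $\lambda(\rho_i)$ lie in $\frac12\bZ$, so $\psi'_u$ is bounded. A bounded parameter is determined by its infinitesimal parameter, since its segments are centred at $0$. Thus $\psi'_u=\rho_i$. So $\psi'=\mu_i$ is cuspidal, and has the parity of $\rho_i$ by Theorem \ref{signs}(a).

Let $z^a\bar z^b$ be a summand of $\mu_i$ at $v_k$. Both $a$ and $-b$ are entries of the infinitesimal character, so $a+b$ is an integer. Since $|a+b|<1$, the summand is $(z/\bar z)^a$. These summands are distinct, so each has parity $\eta(\mu_i)$.

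Finally twist each $\mu_i$ by a character of parity $+$ that is trivial at $u$, so as to move the infinitesimal characters for different $i$ far apart at every $v_k$. Then the $\mu_i$ are distinct and $\dot\psi$ is regular at each $v_k$.
\end{proof}

\subsection{Local packets}

\begin{proof}[Proof of Theorem \ref{local}]
Write $\psi=\psi_{\rm g}+\sigma+\sigma^*$, where $\psi_{\rm g}$ collects the irreducible summands of parity $\eta$. Then $\Theta(\psi,x)=\sigma\rtimes\Theta(\psi_{\rm g},x)$, and this induction preserves unitarity. So we may assume that $\psi$ is nonzero and as in Lemma \ref{glob}.

The group $A=A_{\dot\psi}=(\bZ/2)^r$ surjects onto $\cS_\psi$. By Proposition \ref{regular},
\begin{equation}\label{unit}
2^{-r}\sum_{x\in A}\epsilon_{\dot\psi}(x)\bigotimes_{v\in V}\Theta(\dot\psi_v,x)
\end{equation}
is the character of a unitary representation of finite length. We take its multiplicity space for an irreducible representation $\bigotimes_{v\ne u}\pi_v$. At $v_1,\dots,v_{r-1}$ choose representations $\pi_p$ from \eqref{AJ}. At the other places of $V$ choose the representation of Lemma \ref{base}. It follows that
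\[
\Pi(\xi)=2^{-r}\sum_{x\in A}\xi(x)\Theta(\psi,x)
\]
is a unitary representation of finite length, possibly zero. Here $\xi$ is the product of $\epsilon_{\dot\psi}$ and the chosen characters $(-1)^{x\cdot(p-p^0)}$. It is trivial on $(1,\dots,1)$.

Every character trivial on $(1,\dots,1)$ arises in this way. To see this, take at $v_i$ a summand $j$ of $\mu_i\boxtimes[n_i]$ and a summand $j'$ of $\mu_{i+1}\boxtimes[n_{i+1}]$. Since $1\le\lfloor N/2\rfloor\le N-1$, there is a tuple $p$ with $p_j<n_i$ and $p_{j'}>0$. Moving one unit from $p_{j'}$ to $p_j$ multiplies $\xi$ by $(-1)^{x_i+x_{i+1}}$. These $r-1$ characters generate the group in question.

For $\xi\in\widehat\cS_\psi$, give the label $\xi$ to the constituents of $\Pi(\xi)$, and let $\Pi_\psi$ be the resulting multiset. Fourier inversion gives the character identity.

In the unramified situation, the fundamental lemmas show that the value of $\Theta(\psi,x)$ on the unit of the spherical Hecke algebra is $1$ if $\psi$ is unramified and $0$ otherwise. Thus $\sum_\pi\langle x,\pi\rangle\dim\pi^K$ does not depend on $x$. This proves the last assertion.
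\end{proof}

\section{Global classification}

We now use (I), and show that every $\psi\in\cP$ is settled. The outer induction is on the number $r$ of distinct simple summands. For fixed $r$, the inner induction is on the dimension. By Proposition \ref{step}, we may assume that $\psi=\psi_1+\dots+\psi_r$ is discrete of parity $\eta$. We must prove that $D=R^{-\eta}_\psi$ vanishes. By Lemma \ref{order}(b), every product $*$ with $D$ is a product in $\cR$.

\subsection{Composite parameters}

Let $r\ge2$. Put $X=X_{\psi_1}$ and $\omega=\psi+\psi_1$. Every proper summand of $\omega$ other than $\psi$ involves fewer than $r$ distinct simple parameters, and so is settled. Proposition \ref{model} applies to $\omega$, since only $\psi_0=\psi-\psi_1$ is involved. We have $\bar H^\eta_{\psi_1}=\frac12X$, $\bar H^{-\eta}_{\psi_1}=0$ and $\bar R^\pm_\omega=0$. So \eqref{B} and \eqref{A} read
\[
d^+_\omega+d^-_\omega=-\tfrac14XD,\qquad R^\eta_\omega=2d^\eta_\omega-\tfrac12XD,\qquad R^{-\eta}_\omega=2d^{-\eta}_\omega .
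\]
Hence $R^\pm_\omega$ are stable, and
\[
R^+_\omega+R^-_\omega+XD=0 .
\]
All three terms are $\succeq0$, and $X\succ0$. Therefore $D=0$.

\subsection{Simple parameters}

Let $r=1$, and write the subscript $l$ for the degree $l\psi$. Put $X=X_\psi$ and $Y=X_{2\psi}$. The character $C=R^\eta_1=X-D$ is stable and effective, so $C\succeq0$.

Proposition \ref{model} applies to $2\psi$, since only $\psi_0=0$ is involved. Equations \eqref{B} and \eqref{A} give
\begin{equation}\label{two}
\begin{gathered}
d^+_2+d^-_2=-\tfrac14CD,\\
R^\eta_2=2d^\eta_2-\tfrac12XD+\tfrac14D^2,\qquad
R^{-\eta}_2=2d^{-\eta}_2+\tfrac14D^2 .
\end{gathered}
\end{equation}
So $R_2^\pm$ are stable, and $R^+_2+R^-_2+CD=0$. By positivity $R^\pm_2=0$ and $CD=0$.

Suppose $D\ne0$. Then $C=0$ and $D=X$. Since $\bar H^\eta_2=0$ and $\bar H^{-\eta}_2=-\frac18Y$, Proposition \ref{step}(b) and \eqref{two} give
\[
H^\eta_1=0,\quad H^\eta_2=\tfrac18X^2,\qquad H^{-\eta}_1=\tfrac12X,\quad H^{-\eta}_2=-\tfrac18(X^2+Y).
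\]
By Proposition \ref{twisted} and (S), $Z_3=-\frac3{16}XY$. In degree $3\psi$, the identities \eqref{stab} therefore become
\begin{gather*}
H^+_3+H^-_3=-\tfrac3{16}XY-\tfrac1{16}X^3,\\
I^\eta_3=2H^\eta_3,\qquad I^{-\eta}_3=2H^{-\eta}_3-\tfrac18X(X^2+Y).
\end{gather*}
Thus $I_3^\pm$ are stable, and
\begin{equation}\label{last}
I^\eta_3+\big(I^{-\eta}_3+\tfrac14XY\big)=-\tfrac14X(X^2+Y).
\end{equation}

On each of the two groups, the only proper Levi term in this degree is $\frac14\tr\big(M(w)(\psi\rtimes R^\pm_1)\big)$, with $w$ of order two. Since $R^\eta_1=0$, we have $I^\eta_3=R^\eta_3$, which is effective. On $G^{-\eta}$ we have $\psi\rtimes R^{-\eta}_1=XY$ by Lemma \ref{order}(c). Hence
\[
I^{-\eta}_3+\tfrac14XY=R^{-\eta}_3+\tfrac14\tr\big((1+M(w))(\psi\rtimes R^{-\eta}_1)\big).
\]
This is effective too, because $M(w)^2=1$ makes $\frac12(1+M(w))$ the projection onto a subrepresentation. So the left side of \eqref{last} is $\succeq0$. Its right side is the negative of a positive element, since $X\succ0$ and $Y\succ0$. This contradiction shows that $D=0$, and the induction is complete.

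\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{global}]
(a) Given a test function, choose $V$ so that it is the spherical unit outside $V$. By Proposition \ref{weak} and what we have just proved, $R^\eta=\sum_\psi\bar R^\eta_\psi$. The sum is over the discrete parameters unramified outside $V$.

As noted in \S6.3, $\Theta(\psi_v,x)$ takes the value $1$ or $0$ on the unit, according as $\psi_v$ is unramified or not. So we may extend the sum to all discrete $\psi$, and the tensor products to all places. By Theorem \ref{local}, the coefficient of $\pi\in\Pi_\psi$ is then $|A_\psi|^{-1}\sum_x\epsilon_\psi(x)\langle x,\pi\rangle$. This is $1$ if $\langle\cdot,\pi\rangle=\epsilon_\psi$, and $0$ otherwise. Linear independence of characters gives (a).

(b) For every large $V$ we have $R^{\eta(\mu)}_\mu=X_\mu\ne0$ and $R^{-\eta(\mu)}_\mu=0$. By Proposition \ref{weak} and \cite{JS}, a discrete representation of $G^\pm_N$ with weak transfer $\mu$ has degree $\mu$. One of $G^+_a\times G^-_b$ with $ab\ne0$ has as its weak transfer a sum of two nonzero parameters, which cannot be cuspidal.
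\end{proof}

\end{document}
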